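\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LC}{\mathcal{L}_{\mathcal C}}
\newcommand{\VC}{\mathcal{V}_{\mathcal C}}
\newcommand{\YC}{\mathcal{Y}_{\mathcal C}}
\newcommand{\YI}{\mathcal{Y}_{\mathcal C,I}}
\newcommand{\UC}{\Upsilon_{\mathcal C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Line Multiview Varieties by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Breiding, Rydell, Shehu, and Torres that
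describes the line multiview variety set-theoretically for every arrangement of
pinhole cameras with distinct centers. We show that their condition for collinear
cameras asks for a nonzero solution of a linear system in four unknowns. From any
such solution we write down a curve of lines whose images converge to the given
tuple. One curve serves all configurations, and no quadric surfaces are needed.
\end{abstract}

\section*{Introduction}

To reconstruct a scene from photographs, one has to decide which tuples of image
features can come from a single feature in space. For known pinhole cameras, the
closure of the set of these tuples is an algebraic variety. Its equations were
studied for points by Heyden and \AA str\"om \cite{HA}. For lines in three views,
the classical constraints can be found in \cite[Chapter 15]{HZ}, and Kileel
\cite[Theorem 3.10]{Kileel} described the variety for three general cameras.

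Breiding, Rydell, Shehu, and Torres \cite{BRST} treated lines in any number of
views. For cameras $\mathcal C=(C_1,\ldots,C_m)$ with distinct centers, they proved
that the \emph{line multiview variety} is
\begin{equation}\label{eq:main}
\LC=\left\{\ell\in(\PP^2)^m \mid
\rank\begin{bmatrix}C_1^T\ell_1&\cdots&C_m^T\ell_m\end{bmatrix}\le 2\right\}\cap\YC,
\end{equation}
where $\YC$ imposes an incidence condition for each set of collinear centers. They
deduced that the rank condition alone suffices exactly when no four centers are
collinear. Breiding, Duff, Gustafsson, Rydell, and Shehu \cite{BDGRS} later showed
that the $3\times3$ minors generate the ideal of $\LC$ in that case, and they used
quadrics to obtain explicit equations for arbitrary arrangements. Both results take
the theorems of \cite{BRST} as input. We know of no proof of \eqref{eq:main} for
all arrangements other than the original one.

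The difficulty in \eqref{eq:main} comes from tuples whose back-projected planes
intersect in a line through several centers. Such a tuple has to be approximated by
images of other lines. The proof in \cite{BRST} prepares for this with four lemmas
on transversals and quadric surfaces (Lemmas 1.6--1.9 there). It treats lines
through one center separately, and then distinguishes three further cases. The
second case moves a line along a ruling of a smooth quadric. The third is reduced
to the second by degenerating smooth quadrics to a pair of planes, with two
compactness arguments.

We replace all of this by two steps. First, the condition defining $\YC$ says that
some nonzero $2\times2$ matrix $A$ satisfies one linear equation for each center on
the baseline (Proposition~\ref{prop:linear}). Second, for any such $A$ and a
suitable $B$, the graphs of
$$tA+t^2B,\qquad t\to0,$$
are the required approximating lines (Lemma~\ref{le:curve}). The threshold of four
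collinear cameras is then simply the number of entries of $A$.

Several ingredients have precedents. From \cite{BRST} we keep the plan of
approximating in the Euclidean topology, the idea of testing $\YC$ by a third
transversal, and with it the argument for the easy inclusion. The two pairs of
planes in our proof of Theorem~\ref{thm:main1} also occur in their third case.
Graphs of linear maps are the standard charts of the Grassmannian. Perturbing a
matrix of rank one is the usual way to reach the boundary of a
$\mathrm{PGL}_2$-orbit of points on $\PP^1$; see Aluffi and Faber \cite{AF}. In the
resectioning problem, Connelly and Shehu \cite[Lemma 3.4]{CS} use a related
explicit perturbation, which moves a camera center off at most two world lines.

Section 1 fixes conventions and lists the textbook facts we rely on. Section 2
states the theorems and proves them. No result from the papers above is used in the
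proofs.

\section{Preliminaries}

We regard points, lines and planes of $\PP^3$ as subspaces of $\CC^4$ of dimension
$1$, $2$ and $3$, and we write $\langle\,\cdot\,\rangle$ for the linear span. Two
subspaces \emph{meet} if they share a nonzero vector. The Grassmannian $\GG$ of
lines is an irreducible variety of dimension $4$, and the lines meeting a fixed
subspace form a Zariski closed subset of it.

For a line $E$, let $E^*$ be its orthogonal complement for the Hermitian inner
product, so that $\CC^4=E\oplus E^*$. The \emph{graph} of a linear map
$A:E\to E^*$ is the line
$$\Gamma(A):=\{x+Ax\mid x\in E\}.$$
Different maps have different graphs, and $\Gamma(0)=E$. A line is a graph exactly
when the projection along $E^*$ maps it bijectively onto $E$.

Zariski closed sets are closed in the Euclidean topology, and they have positive
dimension if and only if they are infinite. Two more standard facts (see, e.g.,
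\cite{Harris}) enter only in the statements on irreducibility and dimension. Let
$X$ be an irreducible variety. Then every proper closed subset of $X$ has smaller
dimension. Moreover, if a rational map on $X$ is injective on a nonempty open set,
then the closure of its image is irreducible of dimension $\dim X$.

\section{Line Multiview Varieties}

Our notation follows \cite{BRST}. Throughout, $m\ge2$ and
$\mathcal C=(C_1,\ldots,C_m)$ consists of complex $3\times4$ matrices of rank $3$.
We fix a vector $c_i$ spanning the \emph{center} $\ker C_i$, and we assume that the
centers are pairwise distinct. The \emph{joint camera map}
$$\UC:\GG\dashrightarrow(\PP^2)^m,\qquad
\langle x,y\rangle\mapsto\big([C_1x\times C_1y],\ldots,[C_mx\times C_my]\big),$$
sends a line containing no center to the equations of its $m$ images. The
\emph{line multiview variety} $\LC$ is the Zariski closure of the image of $\UC$.

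For $\ell=(\ell_1,\ldots,\ell_m)\in(\PP^2)^m$, put $h_i:=C_i^T\ell_i$. The
\emph{back-projected plane} of $\ell_i$ is $H_i:=\{p\in\CC^4\mid h_i^Tp=0\}$. Since
$\im C_i^T=\{h\mid h^Tc_i=0\}$, the planes that arise in this way are exactly the
planes containing $c_i$. The cross product $C_ix\times C_iy$ is nonzero if and only
if $c_i,x,y$ are linearly independent. In that case it represents $\ell_i$ if and
only if $\ell_i^TC_ix=\ell_i^TC_iy=0$. Therefore
\begin{equation}\label{eq:basis}
C_ix\times C_iy\ \text{ is a nonzero representative of }\ell_i
\quad\Longleftrightarrow\quad c_i,x,y\ \text{ is a basis of }H_i.
\end{equation}
Let $M(\ell):=\begin{bmatrix}h_1&\cdots&h_m\end{bmatrix}$ and
$$\VC:=\{\ell\in(\PP^2)^m\mid\rank M(\ell)\le2\}.$$
The kernel of $M(\ell)^T$ is $H_1\cap\cdots\cap H_m$. So $\ell\in\VC$ means that
the back-projected planes contain a common line.

The three theorems below are Theorems 2.1, 2.5 and 2.6 of \cite{BRST}.

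\begin{theorem}\label{thm:dim}
The variety $\LC$ is irreducible and has dimension $4$.
\end{theorem}

\begin{theorem}\label{thm:main1}
The following are equivalent:
\begin{enumerate}
\item[(1)] No four centers are collinear.
\item[(2)] $\LC=\VC$.
\item[(3)] $\VC$ is irreducible and has dimension $4$.
\end{enumerate}
\end{theorem}

To state the general result, call $I\subseteq\{1,\ldots,m\}$ \emph{collinear} if
$E_I:=\langle c_i\mid i\in I\rangle$ is a line. For such an $I$ and $i\in I$, put
$$F_I(\ell_i):=\langle c_i\rangle\oplus(H_i\cap E_I^*).$$
Every plane meets every line, so $F_I(\ell_i)$ is a subspace of $H_i$ of dimension
at least $2$. Define
$$\YI:=\Big\{\ell\in(\PP^2)^m\ \Big|\
\dim\{K\in\GG\mid K\text{ meets }F_I(\ell_i)\text{ for all }i\in I\}\ge1\Big\},
\qquad \YC:=\bigcap_{I\text{ collinear}}\YI.$$

\begin{theorem}\label{thm:main2}
For every arrangement of cameras with distinct centers, $\LC=\VC\cap\YC$.
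\end{theorem}

We work with $\YI$ only through the following description.

\begin{proposition}\label{prop:linear}
Let $I$ be collinear and $\ell\in(\PP^2)^m$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\ell\in\YI$.
\item[(b)] Some line other than $E_I$ and $E_I^*$ meets $F_I(\ell_i)$ for all
$i\in I$.
\item[(c)] Some nonzero linear map $A:E_I\to E_I^*$ satisfies $Ac_i\in H_i$ for all
$i\in I$.
\end{enumerate}
\end{proposition}

Condition (c) concerns the linear equations $h_i^TAc_i=0$ in the four entries of
$A$. Choose bases $e_1,e_2$ of $E_I$ and $f_1,f_2$ of $E_I^*$, and write
$c_i=a_ie_1+b_ie_2$. The proposition then reads
\begin{equation}\label{eq:N}
\YI=\{\ell\mid\rank N_I(\ell)\le3\},\qquad
N_I(\ell):=\begin{bmatrix}
a_i\,h_i^Tf_1& a_i\,h_i^Tf_2& b_i\,h_i^Tf_1& b_i\,h_i^Tf_2
\end{bmatrix}_{i\in I}\in\CC^{|I|\times4}.
\end{equation}
In particular, $\YI$ is Zariski closed, and it is all of $(\PP^2)^m$ when
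$|I|\le3$.

As an illustration, take the four collinear cameras that follow Theorem 2.6 in
\cite{BRST}, and write $\ell=(x,y,z,w)$. The centers are $(0,0,0,1)$, $(1,0,0,0)$,
$(1,0,0,1)$ and $(1,0,0,-1)$. The two middle coordinates of $h_1,\ldots,h_4$ are
$(x_2,x_3)$, $(y_1,y_2)$, $(z_2,z_3)$ and $(w_2,w_3)$. By \eqref{eq:N}, the set
$\YC$ is the zero locus of
$$\det\begin{bmatrix}
0&0&x_2&x_3\\ y_1&y_2&0&0\\ z_2&z_3&z_2&z_3\\ w_2&w_3&-w_2&-w_3
\end{bmatrix}
=(y_1z_3-y_2z_2)(x_3w_2-x_2w_3)-(y_1w_3-y_2w_2)(x_2z_3-x_3z_2).$$
Up to sign, this is the quartic that was found there by computer elimination. It is
also the classical determinant expressing that two quadruples of points on $\PP^1$
have the same cross-ratio.

\subsection{Proofs of basic results}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
The lines that contain no center and do not meet $\langle c_1,c_2\rangle$ form a
nonempty open subset of $\GG$. For such a line $L$, the first two back-projected
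planes of $\UC(L)$ are $L+\langle c_1\rangle$ and $L+\langle c_2\rangle$. Together
they span $\CC^4$, so their intersection is $L$. Hence $\UC$ is injective on this
open set, and $\LC$ is irreducible of dimension $\dim\GG=4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Condition (a) says that infinitely many lines meet all the $F_I(\ell_i)$, so it
implies (b). If (c) holds, then the lines $\Gamma(tA)$, $t\in\CC$, are pairwise
distinct, and $\Gamma(tA)$ contains the nonzero vector
$c_i+tAc_i\in F_I(\ell_i)$. So (c) implies (a).

Now let $K$ be a line as in (b). For each $i\in I$ it contains a nonzero vector
$s_ic_i+p_i$ with $s_i\in\CC$ and $p_i\in H_i\cap E_I^*$. Let $\pi:K\to E_I$ be the
projection along $E_I^*$. It is nonzero, because $K\ne E_I^*$.

If $\pi$ has rank two, then $K=\Gamma(A)$, and $A\neq0$ because $K\ne E_I$. Here
$p_i=s_iAc_i$, which forces $s_i\ne0$ and $Ac_i\in H_i$.

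If $\pi$ has rank one, take $A:E_I\to E_I^*$ with $\ker A=\im\pi$ and
$\im A=\ker\pi$. When $s_i\ne0$, we have $c_i\in\im\pi$ and so $Ac_i=0$. When
$s_i=0$, the vector $p_i$ spans $\ker\pi$ and so $Ac_i\in\langle p_i\rangle$.
Either way, $Ac_i\in H_i$.
\end{proof}

\subsection{Proof of main results}

The approximation is carried out in the next lemma. It allows any number of centers
on $L$, including none.

\begin{lemma}\label{le:curve}
Let $\ell\in(\PP^2)^m$ and let $L$ be a line contained in $H_1,\ldots,H_m$. Suppose
that a nonzero linear map $A:L\to L^*$ satisfies $Ac_i\in H_i$ for every
$c_i\in L$. Then $\ell\in\LC$.
\end{lemma}

\begin{proof}
Two distinct centers on $L$ span $L$, so $\ker A$ contains at most one center. If
it contains $c_j$, choose a linear map $B:L\to L^*$ that sends $c_j$ to a nonzero
vector of $H_j\cap L^*$. This is possible because every plane meets every line. If
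$\ker A$ contains no center, let $B=0$. Put
$$A_t:=tA+t^2B.$$
For each $c_i\in L$, set $(k_i,q_i):=(1,Ac_i)$ if $Ac_i\ne0$, and
$(k_i,q_i):=(2,Bc_i)$ otherwise. Then $q_i$ is a nonzero vector of $H_i\cap L^*$,
and $t^{-k_i}A_tc_i\to q_i$ as $t\to0$.

We claim that $\UC(\Gamma(A_t))\to\ell$. Fix $i\in\{1,\ldots,m\}$ and a basis $x,y$
of $L$, taking $y=c_i$ if $c_i\in L$. The $i$th image of $\Gamma(A_t)$ is given by
$$v_i(t):=C_i(x+A_tx)\times C_i(y+A_ty).$$
If $c_i\notin L$, then $c_i,x,y$ is a basis of $H_i$, and
$v_i(t)\to C_ix\times C_iy$. If $c_i\in L$, then $c_i,x,q_i$ is a basis of $H_i$
because $q_i\notin L$, and $C_ic_i=0$ gives
$$t^{-k_i}v_i(t)=C_i(x+A_tx)\times C_i(t^{-k_i}A_tc_i)\ \longrightarrow\
C_ix\times C_iq_i.$$
By \eqref{eq:basis}, both limits are nonzero representatives of $\ell_i$. Hence for
small $t\ne0$ all $v_i(t)$ are nonzero, so $\Gamma(A_t)$ contains no center, and
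$\UC(\Gamma(A_t))\to\ell$. Since $\LC$ is closed, $\ell\in\LC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $\ell=\UC(L)$ for a line $L$ containing no center. Every $H_i$ contains $L$, so
$\ell\in\VC$. Let $I$ be collinear, and note that $L\ne E_I$. For $i\in I$, the
subspaces $L$ and $F_I(\ell_i)$ have dimension at least $2$ and lie in the
$3$-dimensional space $H_i$, so they meet. Thus Proposition~\ref{prop:linear}(b)
holds, unless $L=E_I^*$, in which case every nonzero $A$ satisfies (c). This shows
that the image of $\UC$ lies in $\VC\cap\YC$. That set is Zariski closed by
\eqref{eq:N}, so it contains $\LC$.

Conversely, let $\ell\in\VC\cap\YC$. Choose a line $L$ contained in all $H_i$, and
put $I:=\{i\mid c_i\in L\}$. The equations $h_i^TAc_i=0$, $i\in I$, have a nonzero
solution $A:L\to L^*$. For $|I|\le3$ this holds because there are four unknowns.
For $|I|\ge4$ we have $L=E_I$, and it holds by Proposition~\ref{prop:linear}. Now
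Lemma~\ref{le:curve} gives $\ell\in\LC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
If (1) holds, then $\YC=(\PP^2)^m$ by \eqref{eq:N}, and Theorem~\ref{thm:main2}
gives (2).

Suppose that (1) fails, say $I=\{1,2,3,4\}$ is collinear. Let $f_1,f_2$ be a basis
of $E_I^*$. Choose $\ell$ with
$$H_1=H_2=E_I+\langle f_1\rangle,\qquad H_3=H_4=E_I+\langle f_2\rangle,$$
and with $H_i$ a plane containing $E_I$ and $c_i$ for $i>4$. Then $\ell\in\VC$. Let
$A:E_I\to E_I^*$ satisfy $Ac_i\in H_i$ for $i\in I$. Both $c_1,c_2$ and $c_3,c_4$
are bases of $E_I$, so $\im A\subseteq\langle f_1\rangle\cap\langle f_2\rangle=0$.
By Proposition~\ref{prop:linear} and Theorem~\ref{thm:main2}, $\ell\notin\LC$. So
(2) fails.

Finally, $\LC$ is a closed irreducible subset of $\VC$ of dimension $4$, by
Theorems~\ref{thm:dim} and~\ref{thm:main2}. This makes (2) and (3) equivalent.
\end{proof}

\begin{remark}
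The term $t^2B$ cannot be dropped. Suppose that $c_1,c_2,c_3\in L$ and
$H_1\ne H_2=H_3$. Every solution $A$ then has image in $H_2\cap L^*$, so
$Ac_1\in H_1\cap H_2\cap L^*=0$, and all the lines $\Gamma(tA)$ pass through $c_1$.
This is the type of configuration for which \cite{BRST} degenerates quadrics.
\end{remark}

\section{Conclusions}

A tuple $\ell$ lies in the line multiview variety exactly when its back-projected
planes contain a common line $L$ and the equations $h_i^TAc_i=0$, one for each
center on $L$, have a nonzero solution $A:L\to L^*$. Both conditions are rank
computations, and a solution yields explicit lines whose images converge to $\ell$.

Two further facts can be read off from the proof. The Hermitian inner product only
served to select a complement of each line, so any other choice of complements
gives the same theorems. Also, if the cameras and $\ell$ are real, then $L$, $A$
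and $B$ can be chosen real. Hence, for real cameras, every real point of $\LC$ is a
limit of images of real lines.

\end{document}
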